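\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bbQ{{\mathbb Q}}
\def\bbK{{\mathbb K}}
\def\bbR{{\mathbb R}}
\def\bbC{{\mathbb C}}
\def\bbZ{{\mathbb Z}}
\def\bbF{{\mathbb F}}
\def\ot{\otimes}
\def\oM{\mathring{M}}
\def\oN{\mathring{N}}
\def\oD{\mathring{\Delta}}
\def\GG{{\mathcal G}}
\def\pt{{\rm pt}}
\def\id{{\rm id}}
\def\ev{{\rm ev}}
\def\pair#1#2{\langle #1,#2\rangle}

\title[Recovering a manifold from a configuration space]
{Recovering the homotopy type of a manifold from one configuration space}
\author{Claude}
\date{Autonomous unpublished manuscript}

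\begin{document}

\begin{abstract}
By theorems of Fulton--MacPherson and K\v r\'\i\v z, the cohomology ring of a
smooth complex projective variety determines the rational homotopy types of its
configuration spaces. More generally, the configuration spaces $F(M,n)$ of a
$1$-connected closed manifold $M$ are conjectured to depend only on its homotopy
type.

We prove converse statements, for any fixed $n\geq 3$. The rational homotopy type
of $F(M,n)$ always determines that of $M$. The integral homotopy type of $F(M,n)$
determines that of the punctured manifold $M\setminus\pt$. It determines that of
$M$ itself when $\chi(M)=0$, and so for every $1$-connected closed manifold of
odd dimension.
\end{abstract}

\maketitle

\section{\bf Introduction and the main theorems}
\label{intro}

Let $M$ be a closed manifold. A basic problem about the ordered
{\em configuration spaces}
\[
F(M,n):=\{(x_1,\ldots,x_n)\in M^n;\ x_i\neq x_j \mbox{ for } i\neq j\}
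\]
is to compare the information in their homotopy types with that in the homotopy
type of $M$.

For a smooth complex projective variety $X$, Fulton and MacPherson~\cite{FMP}
obtained a rational model of $F(X,n)$. K\v r\'\i\v z~\cite{K} reduced it to a
model built from the ring $H^*(X;\bbQ)$ alone; see also Totaro~\cite{T}.
Berceanu, Markl and Papadima~\cite{BMP} found a smaller model, and used it to
treat punctured varieties. Lambrechts and Stanley~\cite{LS} proposed an analog of
the K\v r\'\i\v z model for all $1$-connected closed manifolds. In the smooth
case it was shown to be correct over $\bbR$ by Idrissi~\cite{I1} and by Campos
and Willwacher~\cite{CW}.

Over the integers, the {\em homotopy invariance conjecture\/} predicts that
homotopy equivalent $1$-connected closed manifolds have homotopy equivalent
configuration spaces. Longoni and Salvatore~\cite{LoS} showed that
$1$-connectivity cannot be dropped. Positive results are due to Levitt~\cite{Le},
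Aouina and Klein~\cite{AK}, and Cirici and Horel~\cite{CH}. Very recently,
Idrissi~\cite[Theorem~A]{I2} proved the conjecture for at most $k$ points in a
$k$-connected smooth manifold, $k\geq2$.

These positive results say that $F(M,n)$ knows {\em no more\/} than the homotopy
type of $M$. To classify configuration spaces, one must also decide whether it
knows {\em that much}. This is the question we address. There are three
difficulties. An abstract equivalence $F(M,n)\simeq F(N,n)$ need not respect the
coordinate projections. It gives an equivalence between $M^n$ and $N^n$ only
below the dimension of the manifolds, so the top cell is lost. Finally, even
$M^n\simeq N^n$ would not imply $M\simeq N$; see Example~\ref{ex:HR}. For
surfaces, such reconstruction problems belong to group theory; see
e.g.~\cite{HMM}. We know of no earlier general result for $1$-connected
manifolds.

Throughout the paper, $M$ and $N$ are $1$-connected closed topological manifolds
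of the same dimension $d$. We assume $d\geq4$, since otherwise both are homotopy
spheres. We write $\oM:=M\setminus\pt$. Our first main result is integral.

\begin{theorem}
\label{thm:int}
Suppose that $F(M,n)$ and $F(N,n)$ are homotopy equivalent, for some $n\geq3$.
Then $\oM$ and $\oN$ are homotopy equivalent. If $\chi(M)=0$, in particular if
$d$ is odd, then $M$ and $N$ are homotopy equivalent.
\end{theorem}

Our second main result needs no assumption on the Euler characteristic.

\begin{theorem}
\label{thm:rat}
If $F(M,n)$ and $F(N,n)$ have the same rational homotopy type, for some
$n\geq3$, then so do $M$ and $N$.
\end{theorem}

Together with the theorem of Fulton--MacPherson and K\v r\'\i\v z, this
classifies the configuration spaces of $1$-connected projective varieties, up to
rational homotopy.

\begin{corollary}
\label{cor:proj}
Let $X$ and $Y$ be $1$-connected smooth complex projective varieties of the same
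dimension, and let $n\geq3$. Then $F(X,n)$ and $F(Y,n)$ have the same rational
homotopy type if and only if the graded algebras $H^*(X;\bbQ)$ and $H^*(Y;\bbQ)$
are isomorphic.
\end{corollary}

The proofs start from the observation that the small diagonal $M\subset M^n$,
although removed, can still be seen in the top homology of $F(M,n)$. Let $\bbK$
be $\bbQ$ or $\bbF_p$, let $H:=H^*(M;\bbK)$, and let $c\geq2$ be the least
positive degree with $H^c\neq0$. Denote by $\iota_i:H\to H^{\ot n}$ the inclusion
of the $i$-th factor, and by $I_n$ the kernel of the product $H^{\ot n}\to H$.
This ideal is generated by the differences $\iota_i(x)-\iota_l(x)$. The algebra
$H^{\ot n}$ acts on $H_*(F(M,n);\bbK)$ by cap products.

\begin{proposition}
\label{prop:top}
Let $n\geq3$, and let $Z_n$ be the nonzero component of $H_*(F(M,n);\bbK)$ of
highest degree.
\begin{itemize}
\item[(i)] The ideal $I_n$ annihilates $Z_n$.
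\item[(ii)] Suppose that $b\in H^j$, $j>0$, is nonzero on some spherical homology
class, and that $\iota_1(b)$ annihilates $Z_n$. Then $j=c$ is even,
$\bbK\neq\bbF_2$, $H^c=\bbK\cdot b$ and $b^2=0$.
\end{itemize}
\end{proposition}

To make use of this, let $M\to P_M$ be the Postnikov section which keeps the
homotopy groups in degrees $\leq d-2$. Since $H^{d-1}=0$, it induces isomorphisms
\begin{equation}
\label{eq:low}
H^j(P_M;\bbK)\cong H^j(M;\bbK),\quad\mbox{for } j<d.
\end{equation}
The inclusion into $M$ of the complement of a finite set is $(d-1)$-connected.
By the Fadell--Neuwirth fibrations~\cite{FN}, so is $F(M,n)\hookrightarrow M^n$.
Thus $F(M,n)\to P_M^n$ is the corresponding Postnikov section of $F(M,n)$.

\begin{definition}
\label{def:diag}
Let $h:F(M,n)\to F(N,n)$ be a homotopy equivalence, and $\varphi:P_M^n\to P_N^n$
the induced equivalence. The {\em diagonal component\/} of $h$ is the map
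\[
e:=p_1\circ\varphi\circ\delta:P_M\longrightarrow P_N,
\]
where $\delta$ is the diagonal and $p_1$ is the first projection. For an
equivalence between the rationalized configuration spaces, the same formula
defines a map between the rationalizations of $P_M$ and $P_N$.
\end{definition}

\begin{proposition}
\label{prop:diag}
For $n\geq3$, the diagonal component is a homotopy equivalence, both in the
integral and in the rational case.
\end{proposition}

After some applications in Section~\ref{sec:ex}, we prove
Propositions~\ref{prop:top} and~\ref{prop:diag} in Section~\ref{sec:top}. It then
remains to recover the top cell. When $\chi(M)=0$, the homology class of the
small diagonal comes from $F(M,n)$, and this yields Theorem~\ref{thm:int} in
Section~\ref{sec:int}. When $\chi(M)\neq0$ it does not, and a finer study of
$\varphi$ is needed. We carry it out over $\bbQ$ in Section~\ref{sec:rat}.

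Two cases are left open. We do not know whether the last assertion of
Theorem~\ref{thm:int} holds for all Euler characteristics, and our method does
not apply to $n=2$.

\section{\bf Some applications}
\label{sec:ex}

\begin{example}
\label{ex:HR}
Let $M=Sp(2)$, a principal $S^3$-bundle over $S^7$ classified by a generator of
$\pi_6(S^3)$. Let $N$ be the bundle classified by seven times this generator.
Hilton and Roitberg~\cite{HR} showed that $M\not\simeq N$. On the other hand,
$M^n\simeq N^n$ for infinitely many $n$; see~\cite{HMR,W}. Since $\chi(M)=0$,
Theorem~\ref{thm:int} gives $F(M,n)\not\simeq F(N,n)$ for every $n\geq3$. So
configuration spaces separate manifolds that Cartesian powers do not.
\end{example}

\begin{example}
Let $M$ and $N$ be smooth and $k$-connected, of odd dimension, and let
$3\leq n\leq k$. Theorem~\ref{thm:int} and the theorem of Idrissi quoted above
combine to give
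\[
F(M,n)\simeq F(N,n)\quad\Longleftrightarrow\quad M\simeq N.
\]
In particular, $F(M,3)$ is a complete invariant of the homotopy type of a
$3$-connected smooth closed manifold of a given odd dimension.
\end{example}

\begin{example}
Let $d=4$, so that $P_M=K(H_2(M;\bbZ),2)$. By Proposition~\ref{prop:diag}, an
equivalence $F(M,n)\simeq F(N,n)$, $n\geq3$, induces an isomorphism
$H^2(N;\bbZ)\cong H^2(M;\bbZ)$. Step~(1) of \S~\ref{subsec:end} shows that it
preserves the intersection forms up to a rational factor. Both forms are
unimodular, so the factor is $\pm1$. As $H_4(P_M;\bbZ)$ is torsion-free,
Lemma~\ref{lem:cell} gives $M\simeq N$. Thus the last assertion of
Theorem~\ref{thm:int} holds for all $1$-connected closed $4$-manifolds, including
algebraic surfaces.
\end{example}

\begin{remark}
The space $F(M,n)$ is the universal cover of the unordered configuration space
$F(M,n)/\Sigma_n$. Hence Theorem~\ref{thm:int} is also true for unordered
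configurations.
\end{remark}

\section{\bf Proofs related to the top homology}
\label{sec:top}

As in~\cite{BG}, we work with the fat diagonal $D_n:=M^n\setminus F(M,n)$. Put
\[
V_n:=H^*_c(F(M,n);\bbK)=H^*(M^n,D_n;\bbK).
\]
Poincar\'e duality identifies the $H^{\ot n}$-modules $V_n$ and
$H_*(F(M,n);\bbK)$, and reverses degrees. We therefore regard $Z_n$ as the
{\em lowest\/} nonzero component of $V_n$, and we use this notation also for
$n=2$.

The complement of $F(M,n+1)$ in $F(M,n)\times M$ consists of $n$ disjoint closed
copies of $F(M,n)$, given by $x_{n+1}=x_i$. This yields a long exact sequence
\begin{equation}
\label{eq:les}
\cdots\longrightarrow V_n\ot H\stackrel{r}{\longrightarrow}V_n^{\oplus n}
\xrightarrow{\ (\partial_1,\ldots,\partial_n)\ }V_{n+1}\longrightarrow
V_n\ot H\longrightarrow\cdots,
\end{equation}
where $r(y\ot x)=(y\,\iota_1(x),\ldots,y\,\iota_n(x))$ and each $\partial_i$ has
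degree $+1$. Up to signs, the maps are $H^{\ot(n+1)}$-linear, if $\iota_{n+1}(x)$
acts on the $i$-th summand as $\iota_i(x)$ does.

Taking $n=1$, we find that $V_2=I_2$. So $Z_2$ lies in degree $c$, and consists
of the classes
\[
z_2(a):=1\ot a-a\ot1,\quad a\in H^c.
\]
The next lemma is elementary; compare~\cite[\S~1.6]{I2}, where the top cohomology
of $F(M,n)$ is computed.

\begin{lemma}
\label{lem:bottom}
For $n\geq2$, the space $Z_n$ lies in degree $c+n-2$, and the sequence
\[
0\longrightarrow Z_n\xrightarrow{\ {\rm diagonal}\ }Z_n^{\oplus n}
\xrightarrow{\ (\partial_1,\ldots,\partial_n)\ }Z_{n+1}\longrightarrow0
\]
is exact.
\end{lemma}

\begin{proof}
Assume inductively that $V_n$ starts in degree $s=c+n-2$. Since $c\geq2$, we have
$(V_n\ot H)^j=V_n^j\ot1$ for $j\leq s+1$. In these degrees $r$ is the diagonal
map, which is injective. By~(\ref{eq:les}), $V_{n+1}^j$ is the cokernel of the
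diagonal $V_n^{j-1}\to(V_n^{j-1})^{\oplus n}$, for $j\leq s+1$. This cokernel is
zero for $j\leq s$, and nonzero for $j=s+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
(i) The differences $\iota_{n+1}(x)-\iota_i(x)$ annihilate the image of
$\partial_i$. By Lemma~\ref{lem:bottom},
\[
Z_3=\partial_1Z_2=\partial_2Z_2.
\]
So both $\iota_3(x)-\iota_1(x)$ and $\iota_3(x)-\iota_2(x)$ annihilate $Z_3$, and
these elements generate $I_3$. Now suppose that $I_nZ_n=0$. Then $\partial_iZ_n$
is annihilated by $I_n$ and by all $\iota_{n+1}(x)-\iota_i(x)$, hence by
$I_{n+1}$. The subspaces $\partial_iZ_n$ span $Z_{n+1}$, which completes the
induction.

(ii) For $a\in H^c$, define $z_n(a)\in Z_n$ recursively by
$z_{n+1}(a):=\partial_nz_n(a)$. By hypothesis, $\iota_1(b)z_n(a)=0$ for all $a$.
As $b\neq0$, we have $j\geq c$.

{\bf Case $j=c$.} We first note that
\begin{equation}
\label{eq:ker}
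\ker(\partial_l:V_l\to V_{l+1})\subset I_lV_l,\quad\mbox{for } l\geq2.
\end{equation}
Indeed, if $(0,\ldots,0,y)=r(\sum y_s\ot x_s)$, then subtracting the first
coordinate from the last gives $y=\sum y_s(\iota_l(x_s)-\iota_1(x_s))$.

The component of $I_lV_l$ lying $c$ degrees above $Z_l$ is $I_l^cZ_l$. By~(i), it
vanishes for $l\geq3$, so $\partial_l$ is injective in that degree. Since
\[
\iota_1(b)z_n(a)=\pm\,\partial_{n-1}\cdots\partial_2\big((b\ot1)z_2(a)\big),
\]
we conclude from~(\ref{eq:ker}) that $(b\ot1)z_2(a)=b\ot a-ba\ot1$ belongs to
$I_2\cdot I_2$. In degree $2c$, this ideal is spanned by the products
\[
z_2(u)z_2(v)=1\ot uv+uv\ot1-\big(u\ot v+(-1)^cv\ot u\big),\quad u,v\in H^c.
\]
Hence $b\ot a=(-1)^ca\ot b$ for every $a\in H^c$, and so $H^c=\bbK\cdot b$.
Taking $a=b$, we obtain a scalar $\lambda$ with
\[
b\ot b-b^2\ot1=\lambda\big(1\ot b^2+b^2\ot1-(1+(-1)^c)\,b\ot b\big).
\]
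The component in $H^c\ot H^c$ shows that $\lambda\neq0$, that $c$ is even and
that $\bbK\neq\bbF_2$. The component in $H^0\ot H^{2c}$ then shows that $b^2=0$.

{\bf Case $j>c$.} We will reach a contradiction by placing the $n$ points along
a family of loops, as in the theory of iterated integrals~\cite{Ch}. Choose
$\beta:S^j\to M$ with $\pair b\beta\neq0$. By Serre's form of the Hurewicz
theorem, there are $a\in H^c$ and $\alpha:S^c\to M$ with $\pair a\alpha\neq0$.
Set $S^1=\bbR/\bbZ$ and
\[
W:=S^{c-1}\times S^{j-1}\times S^1,
\]
and let $u,v,\theta\in H^*(W;\bbK)$ come from the generators of the three
factors. View $\alpha$ and $\beta$ as families of based loops, parametrized by
$S^{c-1}$ and $S^{j-1}$. Concatenating them gives a map $f:W\to M$. It factors
through $S^c\vee S^j$, and $c\neq j$, so
\[
f^*a=\pm\pair a\alpha\,u\theta,\qquad f^*b=\pm\pair b\beta\,v\theta.
\]

For $l\geq2$, let $T_l$ be the simplex $\{0=t_1\leq t_2\leq\cdots\leq t_l\leq1\}$.
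Define a map of pairs
\[
\varepsilon_l:W\times(T_l,\partial T_l)\to(M^l,D_l),\qquad
\varepsilon_l(x,y,s,t):=\big(f(x,y,s+t_i)\big)_{1\leq i\leq l}.
\]
Pulling back by $\varepsilon_l$ and using the K\"unneth isomorphism, we get a map
$\rho_l:V_l\to H^*(W;\bbK)$ of degree $1-l$. It has three properties.

First, $\rho_l(\iota_1(b)y)=\pm f^*b\cdot\rho_l(y)$, because $t_1=0$.

Second, $\rho_{l+1}\partial_l=\pm\rho_l$. To see this, let $D'\subset D_{l+1}$ be
the union of all diagonals other than $x_{l+1}=x_l$. Excision gives
$H^*(D_{l+1},D')=V_l$, and $\partial_l$ is the connecting map of the triple
$(M^{l+1},D_{l+1},D')$. On the face $t_{l+1}=t_l$ of $T_{l+1}$, the map
$\varepsilon_{l+1}$ is $\varepsilon_l$ followed by the inclusion of the diagonal
$x_{l+1}=x_l$. All other faces are sent to $D'$. This includes the face
$t_{l+1}=1$, where $x_{l+1}=x_1$, since $l\neq1$. The formula now follows from
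the naturality of connecting maps.

Third, $\rho_2z_2(a)=\pm\pair a\alpha\,u$. Indeed, $\varepsilon_2$ factors through
$W\times(S^1,0)$. If $\tau$ is the generator of this last circle, then
$1\ot a-a\ot1$ pulls back to
$\pm\pair a\alpha\big(u(\theta+\tau)-u\theta\big)=\pm\pair a\alpha\,u\tau$.

Putting these together,
\[
\rho_n\big(\iota_1(b)z_n(a)\big)=\pm\pair a\alpha\pair b\beta\,uv\theta\neq0.
\]
This contradicts $\iota_1(b)z_n(a)=0$.
\end{proof}

\begin{remark}
For $n=2$, the cokernel of $r$ in~(\ref{eq:les}) is $I_2/(I_2\cdot I_2)$, the
module of K\"ahler differentials of $H$. Under this identification
$\iota_1(b)z_3(a)$ is $\pm b\,da$. The exceptional case in part~(ii) is the
relation $2b\,db=d(b^2)=0$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:diag}]
In the rational case, all spaces below are rationalized and $\bbK=\bbQ$. Let
$\psi$ be a homotopy inverse of $\varphi$, and put $e':=p_1\psi\delta$. By
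symmetry, it is enough to prove that $g:=e'e:P_M\to P_M$ is an equivalence.

Identify the two configuration spaces by means of $h$, and let $Z$ be their
common top homology over $\bbK$. Take $b\in H^*(P_M;\bbK)$. The class
$\psi^*p_1^*b-p_1^*e'^*b$ on $P_N^n$ vanishes on the diagonal. By
Proposition~\ref{prop:top}(i) for $N$, it annihilates $Z$. The same is then true
of its image under $\varphi^*$, which is $p_1^*b-\varphi^*p_1^*e'^*b$. Likewise,
$\varphi^*p_1^*e'^*b-p_1^*e^*e'^*b$ vanishes on the diagonal of $P_M^n$, and
annihilates $Z$ by Proposition~\ref{prop:top}(i) for $M$. Adding up,
\begin{equation}
\label{eq:key}
\iota_1(b-g^*b)\cdot Z=0.
\end{equation}

The homotopy groups of $P_M$ are finitely generated over $\bbZ$ (or $\bbQ$), so
their surjective endomorphisms are bijective. Suppose that $g$ is not an
equivalence, and let $j\leq d-2$ be the least degree for which $\pi_j(g)$ is not
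onto. Then the relative homotopy groups of $g$ vanish below degree $j$. In degree
$j$, both the relative homotopy group and the relative homology group equal the
cokernel of $\pi_j(g)$.

Choose $\bbK$ and a nonzero homomorphism from this cokernel to $\bbK$. It defines
a relative cohomology class. Its image $b\in H^j(P_M;\bbK)=H^j$ satisfies
$g^*b=0$, and is nonzero on a spherical class. By~(\ref{eq:key}) and
Proposition~\ref{prop:top}(ii), $j=c$ is even, $\bbK\neq\bbF_2$,
$H^c=\bbK\cdot b$ and $b^2=0$ in $H$.

Poincar\'e duality now forces $2c<d$. So $b^2=0$ already on $P_M$,
by~(\ref{eq:low}). Since $P_M^n\simeq P_N^n$, the reduced cohomology of $P_N$
also starts in degree $c$, with a single generator $b'$. Write
$\psi^*p_1^*b=\sum\lambda_ip_i^*b'$. The square of this nonzero class vanishes,
and has K\"unneth components $2\lambda_i\lambda_l\,b'\ot b'$ and
$\lambda_i^2b'^2$. So exactly one $\lambda_i$ is nonzero, and $b'^2=0$. In
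particular, $e'^*b$ is a nonzero multiple of $b'$. The same argument, applied to
$b'$ and $\varphi$, gives $e^*b'\neq0$. Hence $g^*b\neq0$, a contradiction.
\end{proof}

\section{\bf Recovering the top cell}
\label{sec:int}

Orient $M$, and let $\mu_M\in H_d(P_M;\bbZ)$ be the image of the fundamental
class. The following lemma is essentially the $1$-connected case of the
classification of Poincar\'e complexes by their fundamental triples~\cite{BB}.
We include the short proof.

\begin{lemma}
\label{lem:cell}
Every homotopy equivalence $e:P_M\to P_N$ lifts to a homotopy equivalence
$\oM\to\oN$. If $e_*\mu_M=\pm\mu_N$, then $M\simeq N$. If an equivalence between
the rationalizations of $P_M$ and $P_N$ takes $\mu_M$ to $u\mu_N$, with
$u\in\bbQ\setminus\{0\}$, then $M$ and $N$ have the same rational homotopy type.
\end{lemma}

\begin{proof}
The maps $\oM\to P_M$ and $\oN\to P_N$ are $(d-1)$-connected. With any
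coefficients, the homology and cohomology of $\oM$ and $\oN$ vanish in degrees
$\geq d-1$. So there is no obstruction to lifting $e$ to a map $\oM\to\oN$. The
lift is a homology isomorphism, hence an equivalence.

There are natural isomorphisms
\[
\pi_{d-1}(\oM)\cong\pi_d(P_M,\oM)\cong H_d(P_M,\oM;\bbZ)\cong H_d(P_M;\bbZ).
\]
They take the attaching map of the top cell of $M$ to $\mu_M$. If
$e_*\mu_M=\pm\mu_N$, the lift thus preserves the attaching maps up to sign, and
extends to an equivalence $M\to N$. The same proof works after rationalization,
where every nonzero $u$ is a unit.
\end{proof}

Let $\Delta\in H^d(M\times M;\bbZ)$ be the diagonal class, and
$\Delta_{il}\in H^d(M^n;\bbZ)$ its pullback along the coordinates $i$ and $l$.
Recall that $\pair{\Delta_{il}}{\delta_*[M]}=\chi(M)$.

\begin{lemma}
\label{lem:hd}
Evaluation of the classes $\Delta_{il}$ gives an exact sequence
\[
0\longrightarrow H_d(F(M,n);\bbZ)\longrightarrow H_d(M^n;\bbZ)\longrightarrow
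\bigoplus_{i<l}\bbZ.
\]
\end{lemma}

\begin{proof}
By duality, $H_q(M^n,F(M,n))\cong H^{nd-q}(D_n)$. Outside a closed subset of
dimension $(n-2)d$, the space $D_n$ is a disjoint union of copies of $F(M,n-1)$,
one for each pair $i<l$. For $q=d$ and $q=d+1$, it follows that
\[
H_q(M^n,F(M,n))\cong\bigoplus_{i<l}H_c^{nd-q}(F(M,n-1))
\cong\bigoplus_{i<l}H_{q-d}(F(M,n-1)).
\]
For $q=d$, this isomorphism records the intersection numbers with the diagonals.
For $q=d+1$ the group is zero, since $F(M,n-1)$ is $1$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Let $h:F(M,n)\to F(N,n)$ be a homotopy equivalence. Let $e$ and $e'$ be the
diagonal components of $h$ and of its inverse. By Proposition~\ref{prop:diag} and
Lemma~\ref{lem:cell}, $\oM\simeq\oN$. In particular, $M$ and $N$ have the same
Betti numbers.

Assume that $\chi(M)=0$. By Lemma~\ref{lem:hd}, $\delta_*[M]$ comes from a class
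$w\in H_d(F(M,n);\bbZ)$. Define $u\in\bbZ$ by $p_{1*}h_*w=u[N]$. Passing to
Postnikov sections, we get $e_*\mu_M=u\mu_N$. Similarly, $e'_*\mu_N=u'\mu_M$ for
some $u'\in\bbZ$. By Lemma~\ref{lem:cell}, it remains to show that $u=\pm1$.

Suppose first that $M$ is not a rational homology sphere. By Poincar\'e duality
and~(\ref{eq:low}), $\mu_M$ is nonzero on a product of two rational classes of
$P_M$, so it has infinite order. The integer $uu'$ is therefore an eigenvalue of
the automorphism $(e'e)_*$ of the lattice $H_d(P_M;\bbZ)/{\rm torsion}$. Hence
$uu'=\pm1$.

Suppose now that $M$ is a rational homology sphere, necessarily of odd dimension.
The projections identify $H_d(M^n;\bbZ)/{\rm torsion}$ with $\bbZ^n$, and
$\Delta_{il}$ evaluates, up to sign, as the difference of the coordinates $i$
and~$l$. By Lemma~\ref{lem:hd}, $p_1$ induces an isomorphism
\[
H_d(F(M,n);\bbZ)/{\rm torsion}\cong H_d(M;\bbZ),
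\]
and $w$ is a generator of this group. The same isomorphism holds for $N$. Since
$h_*w$ is again a generator modulo torsion, $u=\pm1$.
\end{proof}

\section{\bf The rational homotopy type}
\label{sec:rat}

In this section we prove Theorem~\ref{thm:rat}. Coefficients are rational, and
$H=H^*(M;\bbQ)$. By a {\em rational space\/} we mean a pointed $1$-connected
rational space of finite type. We use Sullivan models as in~\cite{FHT}.

\subsection{Two splitting lemmas}

The first lemma is a version of Fitting's lemma, as used in the
Krull--Remak--Schmidt theorem. For arguments of this kind in homotopy theory,
see~\cite{W}.

\begin{lemma}
\label{lem:fit}
Let $P$ be a rational space, and $m:P^n\to P$ a map such that $m\delta$ is an
equivalence. Then there is a decomposition $P\simeq Q_1\times\cdots\times Q_n$
such that $m$ restricts to an equivalence on
$Q_1\times\cdots\times Q_n\subset P^n$, where $Q_i$ is placed in the $i$-th
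coordinate.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. We may assume that
$m\delta\simeq\id$. Let $f(x):=m(x,*,\ldots,*)$. Then $x\mapsto m(*,x,\ldots,x)$
induces $1-f_*$ on homotopy groups. Write $\pi_*(P)=\pi'\oplus\pi''$, where $f_*$
is invertible on $\pi'$ and nilpotent in each degree on $\pi''$.

Represent $f$ by an endomorphism of the minimal model of $P$. This model is
finite-dimensional in each degree. It is thus the direct sum of the stable image
of the endomorphism, which is a differential subalgebra, and of its stable
kernel, which is a differential ideal. Spatial realization gives a retract $Q$
of $P$ with $\pi_*(Q)=\pi'$, such that the retraction kills $\pi''$. The homotopy
fiber $C$ of the retraction has $\pi_*(C)=\pi''$. The map
\[
Q\times C\longrightarrow P,\qquad (x,y)\mapsto m(x,y,\ldots,y),
\]
induces $f_*$ on $\pi'$ and $1-f_*$ on $\pi''$, so it is an equivalence. We use
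it to identify $P$ with $Q\times C$.

Let $m':C^{n-1}\to C$ be the restriction of $m$ to $*\times C^{n-1}$, followed by
the projection to $C$. On the diagonal, $m'$ induces the automorphism $1-f_*$ of
$\pi''$. By induction, we get a decomposition $C\simeq Q_2\times\cdots\times Q_n$
adapted to $m'$. Put $Q_1:=Q$. On homotopy groups, the restriction of $m$ to
$Q_1\times\cdots\times Q_n$ is block triangular, with two invertible diagonal
blocks.
\end{proof}

The second lemma is a form of the splitting theorems of Gottlieb~\cite{G} and
Oprea~\cite{O}. Let $\GG$ be the monoid of free maps $P\to P$ homotopic to the
identity, and let $\ev:\GG\to P$ be the evaluation at the base point.

\begin{lemma}
\label{lem:got}
Let $P$ be a rational space with finitely many nonzero homotopy groups. Then
$P\simeq E\times P_0$, where $E$ is a finite product of spaces $K(\bbQ,k)$ and
$\ev_*H_*(\GG)\subset H_*(E)$.
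\end{lemma}

\begin{proof}
By the Milnor--Moore theorem~\cite[Appendix]{MM}, $H_*(\GG)$ is the enveloping
algebra of $\mathfrak g:=\pi_*(\GG)\ot\bbQ$. It acts on $H_*(P)$, and $\ev_*$ is
the action on the class $[\pt]$. Choose $\gamma_i\in\pi_{k_i}(\GG)$,
$1\leq i\leq s$, so that the classes $\gamma_i[\pt]$ form a basis of
$\mathfrak g\cdot[\pt]$. Complete the $\gamma_i$ to a basis of $\mathfrak g$ by
elements that annihilate $[\pt]$. By the Poincar\'e--Birkhoff--Witt theorem, the
image of $\ev_*$ is spanned by the classes
$\gamma_1^{a_1}\cdots\gamma_s^{a_s}[\pt]$, where $a_i\leq1$ if $k_i$ is odd.

Let $E_i$ be $S^{k_i}$ if $k_i$ is odd, and the James construction on $S^{k_i}$
if $k_i$ is even. Rationally, $E_i$ is $K(\bbQ,k_i)$. Each $\gamma_i$ extends to a
map $E_i\to\GG$, multiplicatively in the even case. Multiplying these maps, we
get a map from $E:=\prod E_i$ to $\GG$, such that $H_*(E)$ and $H_*(\GG)$ have
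the same image in $H_*(P)$.

Cohomology classes dual to the $\gamma_i[\pt]$ define a map
$P\to\prod K(\bbQ,k_i)$ whose composite with $E\to P$ is a rational equivalence.
Let $P_0$ be its homotopy fiber. The action of $\GG$ gives a map
$E\times P_0\to P$, which is an isomorphism on rational homotopy groups. It
remains to rationalize $E$.
\end{proof}

\subsection{A consequence of Poincar\'e duality}

From now on, $P$ is the rationalization of $P_M$. By~(\ref{eq:low}), we may
identify $H^j(P)$ with $H^j$ for $j<d$. A noncontractible direct factor of $P$
has a nonzero homotopy group in some degree $\leq d-2$, and hence nonzero reduced
cohomology in some degree $<d$.

Suppose that $d$ is even, and write
\[
\Delta=\omega\ot1+1\ot\omega+\oD,
\]
where $\omega\in H^d$ is the orientation class. The remaining term
$\oD\in\bigoplus_{0<j<d}H^j\ot H^{d-j}$ is the punctured diagonal
of~\cite{BMP}. Up to signs it is the intersection pairing on homology in these
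degrees, so it is nondegenerate. We view it as a class on $P\times P$. Let us
call $M$ {\em highly connected\/} if $H^j=0$ for $0<j<d/2$.

\begin{lemma}
\label{lem:orth}
Suppose that $P\simeq Q\times Q'\times R$, where $Q$ and $Q'$ are not
contractible. If $\oD$ vanishes on $(Q'\times R)\times(Q\times R)$, then $M$ is
highly connected.
\end{lemma}

\begin{proof}
Let $A$, $A'$ and $B$ be the cohomology algebras of $Q$, $Q'$ and $R$. Then
$H=A\ot A'\ot B$ in degrees $<d$. For $0<j<d$, the subspace
$H_j(Q'\times R)\subset H_j(M)$ is the annihilator of the ideal $A^+H$. Its
Poincar\'e dual is therefore $\{w\in H^{d-j};\ wA^+=0\}$, the product being taken
in $H$. By hypothesis, these classes vanish on $Q\times R$. That is,
\begin{equation}
\label{eq:orth}
0<\deg w<d\ \mbox{ and }\ wA^+=0\quad\Longrightarrow\quad w\in A'^+H.
\end{equation}
In particular, no nonzero $s\in A$ with $0<\deg s<d$ satisfies $sA^+=0$ in $H$.
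The same statements hold with $A$ and $A'$ interchanged.

Let $t$ and $t'$ be the largest degrees $<d$ in which $A'\ot B$ and $A\ot B$,
respectively, are nonzero. Both are positive, and by symmetry we may assume that
$t'\leq t$. Then $A^j=0$ for $t<j<d$. Choose a nonzero class $w\in H^{d-t}$ with
$wA^+=0$. By~(\ref{eq:orth}), $w=\sum s_i\ot y_i$, with nonzero homogeneous
$s_i\in A$ and linearly independent homogeneous $y_i\in A'^+\ot B$.

If $a\in A^+$ has degree $<t$, then $wa=0$ holds in degree $<d$, and so
$s_1a=0$. Suppose that $\deg s_1>0$. If $\deg a=t$, then $t<\deg(s_1a)<d$, and
again $s_1a=0$. Thus $s_1A^+=0$ in $H$, which is impossible. So $s_1$ is a
scalar, and $A^j=0$ for $0<j<t$.

Since $Q$ is not contractible, $A^t\neq0$, and hence $t'=t$. By symmetry, $A'$
also vanishes in degrees $0<j<t$. As $w\in A'^+H$, this gives $d-t\geq t$. If
$2t<d$, then $A^{2t}=0$, so $A^tA^+=0$ in $H$, which is again impossible. Hence
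$2t=d$. Finally, $B^j=0$ for $0<j<t$, since otherwise $A^t\ot B^j$ would be
nonzero in a degree between $t'$ and $d$.
\end{proof}

\subsection{Comparing the fundamental classes}
\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
By Proposition~\ref{prop:diag}, we may use the diagonal component to identify the
rationalization of $P_N$ with $P$. Then $m:=p_1\varphi:P^n\to P$ satisfies
$m\delta\simeq\id$. If $P$ is contractible, both manifolds are rational spheres.
Otherwise $\mu:=\mu_M$ and $\mu':=\mu_N$ are nonzero elements of $H_d(P)$. By
Lemma~\ref{lem:cell}, it is enough to find a self-equivalence of $P$ which takes
$\mu$ into the line $\bbQ\mu'$.

Let $\xi\in H^d(P)$ satisfy $\pair\xi{\mu'}=0$. Then $\xi$ vanishes on $N$, so
$m^*\xi$ vanishes on $F(M,n)$. By Lemma~\ref{lem:hd}, there are scalars
$c_{il}=c_{li}$ such that
\begin{equation}
\label{eq:xi}
m^*\xi=\sum_{i<l}c_{il}\Delta_{il}\quad\mbox{in } H^d(M^n).
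\end{equation}
Restricting to the diagonal, we obtain
\begin{equation}
\label{eq:chi}
\pair\xi\mu=\chi(M)\sum_{i<l}c_{il}.
\end{equation}
If $\chi(M)=0$, this already shows that $\mu\in\bbQ\mu'$. We assume from now on
that $\chi(M)\neq0$, so that $d$ is even, and proceed in three steps.

\medskip
{\bf Step (1)} {\em The highly connected case.} Put $k=d/2$. By the rational
Hurewicz theorem, $P$ is an Eilenberg--MacLane space of degree $k$. The classes
$\mu$ and $\mu'$ are then the same thing as two nondegenerate $(-1)^k$-symmetric
forms on $H^k$. If $k$ is odd, they differ by a linear automorphism, which is
realized by a self-equivalence of $P$.

If $k$ is even, we claim that they are proportional. This is clear when
$\dim H^k=1$, so let $\dim H^k\geq2$. Extend scalars to $\bbC$, and take
$v\in H^k$ with $\pair{v^2}{\mu'}=0$. Write $m^*v=\sum\iota_i(v_i)$. For
$\xi=v^2$, formula~(\ref{eq:xi}) gives $2v_i\ot v_l=c_{il}\oD$. The left side has
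rank at most one, while $\oD$ has rank at least two. So all $c_{il}$ vanish, and
$\pair{v^2}\mu=0$ by~(\ref{eq:chi}). Thus the quadratic form $\mu$ vanishes on
the zero set of $\mu'$. The latter has rank at least two, so it is a square-free
polynomial, and the claim follows.

\medskip
In the two remaining steps, $M$ is not highly connected. Fix a decomposition
$P\simeq E\times P_0$ as in Lemma~\ref{lem:got}.

\medskip
{\bf Step (2)} {\em We have $\mu\in\bbQ\mu'+H_d(E)$.} Let $\xi\in H^d(P)$ vanish
on $\mu'$ and on $H_d(E)$. We must show that $\pair\xi\mu=0$. By~(\ref{eq:chi}),
it suffices to prove that all $c_{il}$ are zero.

Take $P\simeq Q_1\times\cdots\times Q_n$ as in Lemma~\ref{lem:fit}. Put
$C_i:=\prod_{l\neq i}Q_l\subset P$ and
$C:=C_1\times\cdots\times C_n\subset P^n$. Then
$P^n\simeq(Q_1\times\cdots\times Q_n)\times C$, and $m$ is an equivalence on the
first factor. Identifying that factor with $P$ through $m$, and taking the
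adjoint, we obtain a map $C\to\GG$ whose composite with $\ev$ is $m|_C$. By
Lemma~\ref{lem:got}, $m^*\xi$ vanishes on $C$.

The K\"unneth components of $m^*\xi$ that have positive degree in two different
coordinates are unchanged on passing from $P^n$ to $M^n$. So~(\ref{eq:xi}) gives
\begin{equation}
\label{eq:mixed}
c_{il}\cdot\oD|_{C_i\times C_l}=0,\quad\mbox{for } i\neq l.
\end{equation}
Let $S$ be the set of indices $i$ for which $Q_i$ is not contractible. It is not
empty.

Suppose that $S$ has at least two elements, so that no $C_i$ is contractible. If
$i,l\in S$, then $\oD|_{C_i\times C_l}\neq0$ by Lemma~\ref{lem:orth}. If
$l\notin S$, then $C_l=P$, and $\oD|_{C_i\times P}\neq0$ because $\oD$ is
nondegenerate. By~(\ref{eq:mixed}), all $c_{il}$ vanish.

Suppose that $S=\{s\}$. Then $C_i=P$ for every $i\neq s$. By~(\ref{eq:mixed}),
$c_{il}=0$ whenever $i,l\neq s$. For $i\neq s$, the class $m^*\xi$ vanishes on
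the $i$-th factor of $P^n$. Evaluating~(\ref{eq:xi}) on the $i$-th copy of $[M]$,
we get $0=\sum_{l\neq i}c_{il}=c_{is}$. This completes Step~(2).

\medskip
{\bf Step (3)} {\em Removing the term in $H_d(E)$.} Write $\mu=u\mu'+\kappa$,
with $u\in\bbQ$ and $\kappa\in H_d(E)$. We may assume that $\kappa\neq0$. Let
$K(\bbQ,k)$ be a factor of $E$ of least degree. All factors have degree
$\leq d-2$ and $H_d(E)\neq0$, so $k\leq d/2$. Write
\[
P\simeq K(\bbQ,k)\times P_1,\qquad H^*(P)=\Lambda(x)\ot B,
\]
where $\Lambda(x)$ is the free graded commutative algebra on a class $x$ of
degree $k$, and $B=H^*(P_1)$.

Suppose that $k$ is odd and $k<d/2$. Multiplication by $x$ is then a differential
of odd degree on $H$. By~(\ref{eq:low}), it is exact in degrees $<d-k$. By
Poincar\'e duality, it is also exact in degrees $>k$, hence everywhere. This
contradicts $\chi(M)\neq0$.

So $k$ is even or $k=d/2$. In both cases $x:H^j\to H^{j+k}$ is injective for
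$j+k<d$. By Poincar\'e duality, it is surjective for $j>0$. Therefore
\begin{equation}
\label{eq:gap}
B^j=0,\quad\mbox{for } k<j<d.
\end{equation}

We claim that $E$ has no other factor. By~(\ref{eq:gap}), such a factor would
have degree $k$, and $B$ would be free over $\Lambda(x')$ for some $x'\in B^k$.
Multiplying by $x'$ and using~(\ref{eq:gap}), we would get $B^j=0$ for $0<j<k$.
We would also get $2k=d$, since $x'^2\neq0$ when $k$ is even. Then $M$ would be
highly connected, which is excluded.

Thus $E=K(\bbQ,k)$. Since $H_d(E)\neq0$, the degree $k$ is even and $d=rk$, with
$r\geq2$. By~(\ref{eq:gap}),
\begin{equation}
\label{eq:hdp}
H^d(P)=\bbQ x^r\oplus x^{r-1}B^k\oplus B^d,
\end{equation}
and $\kappa$ vanishes on the last two summands. If $P_1$ is contractible, then
$H_d(P)$ is a line and we are done. Otherwise, we claim that there is $y\in B^k$
with
\begin{equation}
\label{eq:y}
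yB^k=0\quad\mbox{and}\quad\pair{x^{r-1}y}\mu\neq0.
\end{equation}

To see this, take a nonzero $a\in B^j$ of least positive degree; then $j\leq k$.
If $j<k$, we have $H^{d-j}=x^{r-1}B^{k-j}$. Poincar\'e duality gives
$b\in B^{k-j}$ with $\pair{x^{r-1}ab}\mu\neq0$. As $bB^k\subset B^{2k-j}=0$, we
may take $y=ab$. If $j=k$, then $r\geq3$, because $M$ is not highly connected. So
$aB^k\subset B^{2k}=0$. Since $H^{d-k}=\bbQ x^{r-1}\oplus x^{r-2}B^k$, Poincar\'e
duality gives $\pair{x^{r-1}a}\mu\neq0$, and we may take $y=a$.

For $t\in\bbQ$, let $\sigma_t$ be the self-equivalence of $K(\bbQ,k)\times P_1$
over $P_1$ with $\sigma_t^*x=x+ty$. By~(\ref{eq:y}), $\sigma_t^*$ fixes the last
two summands of~(\ref{eq:hdp}), and
\[
\sigma_t^*x^r=x^r+rt\,x^{r-1}y.
\]
Hence $\sigma_{t*}\mu$ agrees with $u\mu'$ on the last two summands, for every
$t$. Again by~(\ref{eq:y}), we can choose $t$ so that they also agree on $x^r$.
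Then $\sigma_{t*}\mu=u\mu'$, and Theorem~\ref{thm:rat} is proved.
\end{proof}

\end{document}
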